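# A short proof of the Faurot–Ferrer theorem on abelian C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faurot and Ferrer computed the homotopy groups of the Morita 3-category of abelian C\*-algebras, together with the action of $\pi_1$. We give a short, elementary proof for all compact Hausdorff spaces. Lifting one projection shows that an invertible 1-morphism is a bundle of matrix algebras. A calculation with clutching functions shows that such bundles realize every torsion class in $H^3$. Neither continuous-trace theory nor Bott periodicity is used.

## 1. Introduction

Throughout, $S$ and $T$ are compact Hausdorff spaces, and cohomology is Čech cohomology. C\*-algebras, homomorphisms and module actions are unital. Vector bundles are complex and Hermitian, with finite, locally constant rank. For a homeomorphism $\Phi$, we write $\Phi_*$ for pullback along $\Phi^{-1}$ of functions, sections, bundles and cohomology classes.

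The 3-category $\mathfrak C=\mathsf{AbC^*Alg}$ of [Fe, FF] is as follows.

* Its objects are the algebras $C(T)$.
* A 1-morphism $S\to T$ is a triple $(A,\varphi,\psi)$, where $A$ is a C\*-algebra and $\varphi\colon C(S)\to Z(A)$ and $\psi\colon C(T)\to Z(A)$ are \*-homomorphisms.
* A 2-morphism is a C\*-correspondence on which the left and right actions of $C(S)$ agree, as do those of $C(T)$.
* A 3-morphism is an adjointable bimodule map.

The composite of $(A,\varphi,\psi)$ and $(B,\mu,\nu)$ is
$$A\otimes_TB=(A\otimes_{\max}B)\big/\big\langle \psi(f)\otimes1-1\otimes\mu(f): f\in C(T)\big\rangle ,$$
with structure maps $\varphi\otimes1$ and $1\otimes\nu$.

The collection $\pi_0$ consists of the objects up to equivalence. The groups $\pi_1,\pi_2,\pi_3$ at $C(T)$ consist of the equivalence classes of invertible endomorphisms of $C(T)$, of $\mathrm{id}_{C(T)}$, and of $\mathrm{id}_{\mathrm{id}_{C(T)}}$, respectively.

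**Theorem** (Faurot–Ferrer [FF, Theorems A and B]).

1. *$\pi_0(\mathfrak C)$ is the collection of compact Hausdorff spaces up to homeomorphism.*
2. *$\pi_1(\mathfrak C,C(T))\cong H^3_{\rm tor}(T;\mathbb Z)\rtimes\operatorname{Homeo}(T)$, with product $(\omega,\Phi)(\omega',\Psi)=(\omega+\Phi_*\omega',\Phi\Psi)$.*
3. *$\pi_2(\mathfrak C,C(T))\cong\operatorname{Pic}(T)\cong H^2(T;\mathbb Z)$.*
4. *$\pi_3(\mathfrak C,C(T))\cong C(T)^\times$.*
5. *The element $(\omega,\Phi)$ acts on $\operatorname{Pic}(T)$, on $H^2(T;\mathbb Z)$ and on $C(T)^\times$ by $\Phi_*$.*

In [FF], the assertions about $H^2$ are made for $T$ of the homotopy type of a CW complex, where Čech and singular cohomology agree. With Čech cohomology that hypothesis is unnecessary.

### Previous proofs

The only proof of the theorem that I know is the one in [FF]. Its main part is (2), which has two stages.

The first stage shows that an invertible 1-morphism has continuous trace. It identifies the centre using the Dauns–Hofmann theorem and the Rieffel homeomorphism, proves that the spectrum is Hausdorff, and then uses semicontinuity of traces.

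The second stage quotes the Dixmier–Douady classification [DD], results on homogeneous C\*-algebras, and Serre's theorem that every torsion class in $H^3$ comes from a bundle of matrix algebras [Gr, Théorème 1.6]. Serre's proof, reproduced in [AS, Proposition 2.1(v)], uses Bott periodicity and the Postnikov tower of $BPU_\infty$. Quantitative versions of Serre's theorem use twisted K-theory [AW].

### What is new

The contribution is a simpler proof of both stages.

* **Proposition 2** replaces the first stage. We embed the algebra in the sections of an endomorphism bundle and obtain local trivializations by linear algebra. No topology on a spectrum is needed.
* **Proposition 4** proves Serre's theorem directly. We tensor a twisted bundle $E$ with a complement of $E^{\otimes n}$, whose rank is chosen so that the obstruction to extending over the next skeleton cancels exactly.

The remaining assertions, including the actions, follow from fibrewise tensor products. No lemma of [FF] is used, and neither the Dixmier–Douady classification nor Serre's theorem is assumed.

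Several ideas are borrowed. Tensoring representations of a 1-morphism and of its inverse occurs in [FF]. Arguments with commuting tensor factors are standard for Azumaya algebras [AG]. The cocycle argument of Lemma 3 is classical [DD, Gr, AS]. Correcting a twisted bundle by means of its untwisted tensor power comes from Gabber's theorem for affine schemes [Ga], as presented in [Li, §3.1.4], where the correction is made through K-theory. I have not seen the explicit correction used here elsewhere.

### Background used

Besides the definition of $\mathfrak C$ and elementary facts about C\*-algebras and vector bundles, we use four standard facts.

**(a)** An $A$–$B$ correspondence $X$ is invertible exactly when it is full as a Hilbert $B$-module and $A$ acts through an isomorphism onto the compact operators $\mathcal K(X)$ [EKQR, Lemma 2.4]. Both actions are then faithful. In particular, a \*-isomorphism respecting the structure maps gives an equivalence of 1-morphisms.

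**(b)** Every vector bundle on $T$ is a summand of a trivial one, and $C(T)$-linear maps $\Gamma(E)\to\Gamma(F)$ between modules of sections are the same as bundle maps [Sw]. It follows that the map from the algebraic tensor product
$$\Gamma(E)\otimes_{C(T)}\Gamma(F)\longrightarrow\Gamma(E\otimes F)$$
is bijective: this is clear for trivial $E$ and passes to summands. The map preserves inner products and, for algebra bundles, products and adjoints. So it also computes the completed tensor products used in $\mathfrak C$.

**(c)** Let $\underline{\mathbb T}$ be the sheaf of continuous circle-valued functions. The exponential sequence gives natural isomorphisms $H^k(T;\underline{\mathbb T})\cong H^{k+1}(T;\mathbb Z)$ for $k\ge1$. Let $\mu_n$ be the group of $n$th roots of unity. The sequence $1\to\mu_n\to\underline{\mathbb T}\xrightarrow{\,n\,}\underline{\mathbb T}\to1$ shows that each class in $H^2(T;\underline{\mathbb T})$ killed by $n$ comes from $H^2(T;\mu_n)$.

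**(d)** The space $U(a+b)/U(b)$ is $2b$-connected. This follows by induction from $U(m+1)/U(m)=S^{2m+1}$.

## 2. Invertible 1-morphisms are matrix bundles

A *matrix bundle* is a bundle of \*-algebras that is locally isomorphic to a product bundle with fibre $M_r(\mathbb C)$, $r\ge1$. Here $r$ need only be locally constant. Given a matrix bundle $\mathcal A$ on $S$ and a homeomorphism $\Phi\colon T\to S$, define the 1-morphism
$$[\mathcal A,\Phi]=\big(\Gamma(\mathcal A),\ f\mapsto f\cdot1,\ g\mapsto\Phi_*g\cdot1\big)\colon S\to T .$$

**Lemma 1.** *Let $X$ be an equivalence from $(D,\varphi,\psi)\colon T\to T$ to the identity 1-morphism. Then there is a vector bundle $E$ with nonzero fibres such that $X=\Gamma(E)$ and $D=\Gamma(\operatorname{End}E)$, with both $\varphi$ and $\psi$ the inclusion of scalars. Conversely, every such $E$ gives an equivalence.*

*Proof.* The finite-rank operators form a dense ideal of the unital algebra $D=\mathcal K(X)$. Hence $1=\sum_{i=1}^N x_i\langle y_i|\,\cdot\,\rangle$ for some $x_i,y_i\in X$. The adjointable map
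$$v\colon X\to C(T)^N,\qquad v(x)=(\langle y_i|x\rangle)_i,$$
therefore has an adjointable left inverse, so $v^*v$ is invertible. The isometry $u=v(v^*v)^{-1/2}$ identifies $X$ with $pC(T)^N$, where $p=uu^*$.

Let $E$ be the image bundle of $p$. Then $X=\Gamma(E)$ and $D=pM_N(C(T))p=\Gamma(\operatorname{End}E)$. The fibres of $E$ are nonzero because $X$ is full. The structure maps are scalar because $\varphi(f)x=xf=\psi(f)x$. The converse follows from (a). ∎

**Proposition 2.** *Every invertible 1-morphism $(A,\varphi,\psi)\colon S\to T$ is isomorphic to some $[\mathcal A,\Phi]$.*

*Proof.* Let $(B,\mu,\nu)$ be an inverse. Lemma 1 gives bundles $E$ on $S$ and $F$ on $T$, with nonzero fibres, such that
$$A\otimes_TB=\Gamma(\operatorname{End}E),\qquad B\otimes_SA=\Gamma(\operatorname{End}F).\tag{1}$$
In both algebras the structure maps are the inclusions of scalars.

*Step 1: $A$ embeds in $\Gamma(\operatorname{End}E)$.* Let $\pi$ be an irreducible representation of $A$. By Schur's lemma, $\pi\circ\psi$ is evaluation at some $t\in T$. Consider the representation
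$$\rho\colon B\to B\otimes_SA\to\operatorname{End}(F_t).$$
Then $\rho\circ\mu$ is also evaluation at $t$, so $\pi\otimes\rho$ is a representation of $A\otimes_TB$. Since $F_t\ne0$, the equation $a\otimes1=0$ implies $\pi(a)=0$. Irreducible representations separate the elements of $A$, so $a\mapsto a\otimes1$ is injective.

*Step 2: the fibres are matrix algebras.* For $s\in S$, let $A_s$ and $B_s$ be the images of $A$ and $B$ in $\operatorname{End}(E_s)$. These are commuting \*-subalgebras whose products span $\operatorname{End}(E_s)$. A central element of either one thus commutes with all of $\operatorname{End}(E_s)$, and is scalar. Hence $A_s$ and $B_s$ are isomorphic to full matrix algebras.

*Step 3: local triviality.* Fix $s$, and choose a self-adjoint $q\in B$ whose image $q(s)$ is a minimal projection of $B_s$. For $s'$ in a neighbourhood $U$ of $s$, the spectrum of $q(s')$ avoids $[\frac13,\frac23]$. Apply to $q$ a continuous real function equal to $0$ below $\frac13$ and to $1$ above $\frac23$. Now $q$ is projection-valued on $U$, and $qE$ is a vector bundle over $U$ on which $A$ acts. Since $q(s)B_sq(s)=\mathbb Cq(s)$,
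$$\operatorname{End}(q(s)E_s)=q(s)\operatorname{span}(A_sB_s)\,q(s)=A_s\,q(s).$$
So there are $a_1,\dots,a_m\in A$ such that the $a_iq$ form a basis of $\operatorname{End}(qE)$ at $s$. After shrinking $U$, they form a basis at every $s'\in U$. The homomorphism
$$A_{s'}\longrightarrow\operatorname{End}(q(s')E_{s'})$$
is then surjective, and it is injective because $A_{s'}$ is simple.

Thus the algebras $A_s$ form a matrix bundle $\mathcal A\subseteq\operatorname{End}E$, with $\mathcal A|_U\cong\operatorname{End}(qE)$ and with local frame $a_1,\dots,a_m$. The algebra $A$ contains these frames and the scalars $C(S)$. A partition of unity therefore gives $A=\Gamma(\mathcal A)$.

*Step 4: the homeomorphism.* By Step 3, $\varphi$ is an isomorphism onto $Z(A)$. After flipping the tensor factors, (1) is symmetric in $(S,\varphi)$ and $(T,\psi)$. So $\psi$ is also an isomorphism onto $Z(A)$. By Gelfand duality, $\varphi^{-1}\psi=\Phi_*$ for a homeomorphism $\Phi\colon T\to S$. ∎

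These 1-morphisms compose by the rule
$$[\mathcal A,\Phi]\otimes_T[\mathcal B,\Psi]\cong[\mathcal A\otimes\Phi_*\mathcal B,\ \Phi\Psi].\tag{2}$$
To see this, identify $\Gamma(\mathcal B)$ with $\Gamma(\Phi_*\mathcal B)$ by $\Phi_*$. The balancing relation becomes the usual one over $C(S)$, and (b) applies.

## 3. Matrix bundles and torsion classes

Let $c=(c_{ijk})$ be a $\underline{\mathbb T}$-valued 2-cocycle on an open cover $(U_i)$. A *$c$-twisted bundle* $E$ consists of vector bundles $E_i$ on $U_i$, with nonzero fibres, and unitaries $g_{ij}\colon E_j\to E_i$ over $U_i\cap U_j$ such that
$$g_{ij}g_{jk}=c_{ijk}\,g_{ik}.$$
When $c=1$ this is an ordinary vector bundle. Tensor products multiply twists, and complex conjugation inverts them. Rescaling the $g_{ij}$ by circle-valued functions changes $c$ by a coboundary.

The bundles $\operatorname{End}E_i$ glue to a matrix bundle $\operatorname{End}E$. Every matrix bundle $\mathcal A$ on $T$ arises in this way. Indeed, the map $U(r)\to PU(r)=\operatorname{Aut}M_r(\mathbb C)$ has local sections, so the transition functions of $\mathcal A$ lift to unitaries after the usual refinement of the cover.

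In the same way, an isomorphism $\operatorname{End}E\cong\operatorname{End}E'$ lifts on a common refinement to unitaries $E_i\to E_i'$. These intertwine the transition maps up to scalars, so the two twists are cohomologous. Hence the class
$$\delta(\mathcal A)=[c]\in H^2(T;\underline{\mathbb T})=H^3(T;\mathbb Z)$$
is well defined. By construction it is natural under pullback, is additive under $\otimes$, and satisfies $\delta(\overline{\mathcal A})=-\delta(\mathcal A)$. It vanishes exactly when $\mathcal A\cong\operatorname{End}E$ for an ordinary bundle $E$.

**Lemma 3.** *The class $\delta(\mathcal A)$ is torsion. Two 1-morphisms $[\mathcal A,\Phi],[\mathcal B,\Psi]\colon T\to T$ are equivalent if and only if $\Phi=\Psi$ and $\delta(\mathcal A)=\delta(\mathcal B)$.*

*Proof.* Take a finite cover with each $E_i$ trivial of rank $r_i$, and let $N$ be a common multiple of the $r_i$. Ranks agree on nonempty overlaps. Taking determinants shows that $c^N$ is the coboundary of $(\det g_{ij})^{N/r_i}$. So $\delta(\mathcal A)$ is torsion.

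Let $X$ be an equivalence between $[\mathcal A,\Phi]$ and $[\mathcal B,\Psi]$. For $x\in X$ and $f\in C(T)$, compatibility with the two structure maps gives
$$x\,(\Phi_*f)=(\Phi_*f)\,x=x\,(\Psi_*f).$$
Faithfulness implies $\Phi=\Psi$. Composing on the right with the invertible 1-morphism $[T\times\mathbb C,\Phi^{-1}]$ reduces both directions of the claim to the case $\Phi=\Psi=\mathrm{id}$.

By Lemma 1 and (b), $[\mathcal A,\mathrm{id}]$ is equivalent to the identity exactly when $\delta(\mathcal A)=0$. By (2), $[\overline{\mathcal B},\mathrm{id}]$ is therefore an inverse of $[\mathcal B,\mathrm{id}]$. So $[\mathcal A,\mathrm{id}]$ and $[\mathcal B,\mathrm{id}]$ are equivalent exactly when $\delta(\mathcal A\otimes\overline{\mathcal B})=\delta(\mathcal A)-\delta(\mathcal B)$ vanishes. ∎

To realize torsion classes we use clutching functions. A bundle $V$ on the sphere $S^k$, $k\ge1$, has a clutching class
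$$\kappa(V)\in\pi_{k-1}(U(\infty)).$$
If $2\operatorname{rk}V\ge k$, then $\pi_{k-1}(U(\operatorname{rk}V))\to\pi_{k-1}(U(\infty))$ is injective by (d). In that range, $\kappa(V)=0$ implies that $V$ is trivial.

Pointwise multiplication induces the addition in these homotopy groups. The identities $g\oplus h=(g\oplus1)(1\oplus h)$ and $g\otimes h=(g\otimes1)(1\otimes h)$ therefore give
$$\begin{aligned}\kappa(V\oplus W)&=\kappa(V)+\kappa(W),\\ \kappa(V\otimes W)&=\operatorname{rk}(W)\,\kappa(V)+\operatorname{rk}(V)\,\kappa(W).\end{aligned}\tag{3}$$

**Proposition 4** (Serre's theorem). *Every $\omega\in H^3_{\rm tor}(T;\mathbb Z)$ equals $\delta(\mathcal A)$ for some matrix bundle $\mathcal A$.*

*Proof.* Choose $n\ge1$ with $n\omega=0$. By (c), $\omega$ comes from $H^2(T;\mu_n)$. It is thus represented by an alternating simplicial cocycle $c_{ijk}\in\mu_n$ on the nerve $K$ of a finite open cover $(U_i)$.

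Regard $c$ as a cocycle on the cover of $K$ by the open stars of its vertices. A partition of unity gives a map $T\to K$ under which the preimage of the $i$th star lies in $U_i$. So it suffices to construct a $c$-twisted bundle $E$ on $K$ and pull back $\operatorname{End}E$.

Let $d=\max(1,\dim K)$. We construct, by induction on $k$, a $c$-twisted bundle of constant rank at least $d$ on the skeleton $K^{(k)}$. No three distinct stars meet on $K^{(1)}$. So $c=1$ there, and we start with the trivial bundle of rank $d$.

Suppose that $E$ has been constructed on $K^{(k)}$, with rank $r\ge d$ and $1\le k<d$. Since $c^n=1$, the power $E^{\otimes n}$ is an *ordinary* bundle of rank $r^n$. There is an ordinary bundle $W$ on $K^{(k)}$ such that
$$E^{\otimes n}\oplus W\ \text{ is trivial},\qquad \operatorname{rk}W=nr^n.\tag{4}$$
Indeed, an isometric embedding of $E^{\otimes n}$ in the trivial bundle of rank $(n+1)r^n$ is a section of a fibre bundle with fibre $U((n+1)r^n)/U(nr^n)$. This fibre is $d$-connected by (d), so a section can be built cell by cell. Take $W$ to be the orthogonal complement.

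We claim that the $c$-twisted bundle $E\otimes W$ extends over every $(k+1)$-simplex $\sigma$.

Only the stars of vertices of $\sigma$ meet $\sigma$. Fix one such vertex $v$ and put $b_{ij}=c_{vij}\in\mu_n$. The cocycle identity reads $c_{ijk}=b_{ij}b_{jk}b_{ik}^{-1}$ on $\sigma$. Hence dividing transition maps by $b_{ij}$ identifies $c$-twisted bundles with ordinary bundles, both on $\sigma$ and on $\partial\sigma$.

Let $V$ be the ordinary bundle on $\partial\sigma\cong S^k$ corresponding to $E$. Since $b_{ij}^n=1$, we have $V^{\otimes n}=E^{\otimes n}|_{\partial\sigma}$. On $\partial\sigma$, equations (3) and (4) give $\kappa(W)=-nr^{n-1}\kappa(V)$. Therefore
$$\kappa(V\otimes W)=nr^n\,\kappa(V)-r\cdot nr^{n-1}\,\kappa(V)=0 .$$
The rank of $V\otimes W$ is $nr^{n+1}\ge d$, so this bundle is trivial and extends over $\sigma$. Multiplying the transition maps by $b_{ij}$ again gives the claimed extension of $E\otimes W$.

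Glue these extensions to $E\otimes W$ along the boundaries $\partial\sigma$. The result is a $c$-twisted bundle of rank $nr^{n+1}$ on $K^{(k+1)}$, which completes the induction. ∎

## 4. Proof of the theorem

**The collection $\pi_0$.** By Proposition 2, an equivalence $S\to T$ yields a homeomorphism. Conversely, a homeomorphism $\Phi\colon T\to S$ yields $[S\times\mathbb C,\Phi]$, which is invertible by (2).

**The group $\pi_1$.** By Lemma 3 and Proposition 4, the assignment
$$[\mathcal A,\Phi]\longmapsto(\delta(\mathcal A),\Phi)$$
is a bijection from the equivalence classes of 1-morphisms $T\to T$ of this form onto $H^3_{\rm tor}(T;\mathbb Z)\rtimes\operatorname{Homeo}(T)$. It preserves the identity, and it is multiplicative by (2). So all these 1-morphisms are invertible. By Proposition 2, they exhaust $\pi_1$.

**The group $\pi_2$.** Apply Lemma 1 with $D=C(T)$. The invertible 2-endomorphisms of the identity are the modules $\Gamma(L)$ for which $\operatorname{End}L$ consists of scalars, that is, for which $L$ is a line bundle.

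Every bundle map is adjointable. By (b), the 3-isomorphisms are therefore exactly the bundle isomorphisms, whichever metrics are chosen, and composition is the tensor product of line bundles. Every line bundle admits a metric, so (c) gives
$$\pi_2\cong\operatorname{Pic}(T)=H^1(T;\underline{\mathbb T})\cong H^2(T;\mathbb Z).$$

**The group $\pi_3$.** A bimodule endomorphism of $C(T)$ is multiplication by its value $f$ at $1$. It is adjointable, and it is invertible exactly when $f\in C(T)^\times$.

**The actions.** Let $P=[\mathcal A,\Phi]$, with inverse $Q=[(\Phi^{-1})_*\overline{\mathcal A},\Phi^{-1}]$. Put $D=P\otimes_TQ=\Gamma(\mathcal A\otimes\overline{\mathcal A})$, and choose an equivalence $Y$ from $D$ to $C(T)$. By definition, $P$ acts on $\pi_2$ and $\pi_3$ through the functor
$$X\longmapsto Y^{-1}\otimes_D(\mathrm{id}_P\otimes_TX\otimes_T\mathrm{id}_Q)\otimes_DY .$$
For $X=\Gamma(L)$, the identification that proved (2) gives
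$$\mathrm{id}_P\otimes_T\Gamma(L)\otimes_T\mathrm{id}_Q\cong\Gamma(\mathcal A\otimes\Phi_*L\otimes\overline{\mathcal A})\cong D\otimes_{C(T)}\Gamma(\Phi_*L).$$
It carries multiplication by $f$ on $\Gamma(L)$ to multiplication by $\Phi_*f$. The left and right actions of $C(T)$ on $Y$ agree, so conjugating by $Y$ gives
$$(Y^{-1}\otimes_DY)\otimes_{C(T)}\Gamma(\Phi_*L)\cong\Gamma(\Phi_*L).$$
This isomorphism is $C(T)$-linear. Thus $P$ sends $L$ to $\Phi_*L=(\Phi^{-1})^*L$. Taking $L$ trivial shows that it sends $f\in C(T)^\times$ to $\Phi_*f=f\circ\Phi^{-1}$. Finally, the isomorphism $\operatorname{Pic}(T)\cong H^2(T;\mathbb Z)$ is natural, so the action on $H^2(T;\mathbb Z)$ is also $\Phi_*$. ∎
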